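\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\az}{\triangleright}
\newcommand{\za}{\triangleleft}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inv}{^{\mathrm{inv}}}

\title{The Modular Automorphism and the Orientation\\ of Quantum Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Preface}
A $q$-deformed homogeneous space is expected to recover its volume form when Hochschild homology is twisted by the modular automorphism of its invariant state. We prove this, up to an orientation double cover, for every quantum homogeneous space with a classical point, every compact semisimple group and every $0<q<1$. We also prove that the twist can never be omitted. The paper has two parts. Sections 2 and 3 prepare the homological algebra, and Sections 4 to 6 construct the orientation and identify its twist.

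\section*{Notations}
\begin{tabular}{rp{12cm}}
$G$, $N$ & a simply connected compact semisimple Lie group and its dimension.\\
$A$, $U$ & the coordinate Hopf $*$-algebra of $G_q$, $0<q<1$, and the quantized enveloping algebra.\\
$\epsilon$, $S$, $\varphi$ & counit, antipode and Haar state.\\
$\az$, $\za$ & $u\az a=a_{(1)}\langle u,a_{(2)}\rangle$ and $a\za u=\langle u,a_{(1)}\rangle a_{(2)}$; we often write $ua$ for $u\az a$.\\
$A_n$ & the $n$th power of the span of $1$ and the coefficients of the fundamental representations.\\
$\C_t$ & the one-dimensional module given by a character $t$; $\C=\C_\epsilon$.\\
$M_\sigma$, ${}_\sigma M$ & the bimodule $M$ with right, respectively left, action twisted by $\sigma$.\\
$Y\inv$ & the invariant vectors of a comodule $Y$.
\end{tabular}

\section{Prologue}
\begin{flushright}
\emph{``Mathematics is the art of giving the same name to different things''},\\ Henri Poincar\'e.
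\end{flushright}

The volume form of a $d$-dimensional manifold defines a Hochschild $d$-cycle, and Connes made the existence of such a cycle one of his conditions on a noncommutative spin manifold \cite{Con96}. Early computations showed that $q$-deformation destroys it \cite{MNW91,FT91}. A remedy came from the twisted homology of \cite{KMT03}. For $SL_q(n)$ \cite{HK05,HK06} and for the Podle\'s spheres \cite{Had07}, the missing degree reappears when the twist is the modular automorphism $\kappa$ of the invariant state.

D'Andrea's thesis \cite{DA08} asks in which form, original or modified, Connes' conditions hold for quantum groups and their homogeneous spaces. It constructs a non-trivial twisted $4$-cycle on $S^4_q$. In Section 2.7 it records the general expectation that
$$
\mathrm{Hdim}^\kappa(B):=\sup\{n\mid H\!H^\kappa_n(B)\neq0\},\qquad H\!H^\kappa_n(B):=H_n(B,{}_\kappa B),
$$
is the classical dimension whenever $B$ deforms a homogeneous space. Why should an automorphism defined by a positive functional be the one selected by homological algebra?

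For quantum groups themselves, Brown and Zhang \cite{BZ08} established Poincar\'e duality in the sense of Van den Bergh \cite{VdB98}. Kr\"ahmer \cite{Kra12} extended their theorem to coideal subalgebras that are assumed to be smooth and to have a Gorenstein counit; see also \cite{LW12}. These assumptions were verified, and the twist computed, for the standard Podle\'s sphere in \cite{Kra12} and for the other Podle\'s spheres in \cite{LSW14}. For quantum flag manifolds, Matassa \cite{Mat20} found non-trivial classes in degree two. In formal deformation quantization, Dolgushev \cite{Dol09} related the twist to the modular class of the Poisson structure. We treat the general case at a fixed value of $q$.

\begin{df}
A \emph{quantum homogeneous space} of $G_q$ is a unital $*$-subalgebra $B\subset A$ with $\Delta(B)\subset B\otimes A$. Its \emph{dimension} is
$$
d:=\liminf_{n\to\infty}\frac{\log\dim(B\cap A_n)}{\log n}\;.
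$$
Its \emph{modular automorphism} $\kappa$ is defined by $\varphi(ab)=\varphi(b\,\kappa(a))$ for $a,b\in B$. We call $B$ \emph{infinitesimally defined} if $B=\{a\in A\mid a\za J=0\}$ for some subset $J\subset U$.
\end{df}

These algebras correspond to the ergodic actions that have a classical point. If $B$ has the same multiplicities as the algebra of representative functions on $G/K$, then $\dim(B\cap A_n)$ has its classical value, and so $d=\dim G/K$. For $q=1$, being infinitesimally defined means that the stabilizer is connected. The condition holds by construction for the quantum flag manifolds, the Vaksman--Soibelman spheres and the compact quantum symmetric spaces given by Letzter's coideal subalgebras \cite{Let02}.

\begin{thm}\label{main}
Let $B$ be any quantum homogeneous space of $G_q$.
\begin{itemize}
\item[(i)] $B$ is noetherian and has a finite resolution by finitely generated projective bimodules. Its projective dimension as a bimodule and its global dimension are both $d$.
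\item[(ii)] There is a right coideal and $B$-sub-bimodule $L\subset A$, with $L^*=L$ and $L\cdot L=B$, such that
$$
H^d(B,B\otimes B)\simeq L_{\kappa^{-1}},\qquad H^i(B,B\otimes B)=0\quad(i\neq d).
$$
Either $L=B$, or $B\oplus L$ is a quantum homogeneous space, the \emph{orientation double cover}. For every bimodule $M$,
\begin{equation}\label{PD}
H^i(B,M)\simeq H_{d-i}(B,L_{\kappa^{-1}}\otimes_BM).
\end{equation}
\item[(iii)] If $B$ is infinitesimally defined, then $L=B$. In that case $B$ is twisted Calabi--Yau with $H^d(B,B\otimes B)\simeq{}_\kappa B$, the space $H\!H_d^\kappa(B)$ is isomorphic to the centre of $B$, and $\mathrm{Hdim}^\kappa(B)=d$.
\item[(iv)] If $B\neq\C$, the untwisted homology $H\!H_n(B)$ vanishes for all $n\geq d$.
\end{itemize}
\end{thm}

Classically $L$ is the module of sections of the orientation bundle. Parts (iii) and (iv) answer the question of \cite{DA08} as far as the existence of an orientation class is concerned: in the original form it fails on every space but the point, and in the modular form it holds on every infinitesimally defined space. We do not treat the real structure, nor actions without a classical point.

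The main difficulty is the appearance of $\kappa$ in (ii). The homological twist and $\kappa$ differ by a positive equivariant automorphism of $B$, and $B$ may have a continuous family of these. We use the $R$-matrix to show that such an automorphism, unless trivial, rescales a fraction implementing a torus translation. We then show that neither twist can rescale such a fraction.

The plan is as follows. Section 2 collects facts about $A$ and about equivariant modules. Section 3 proves smoothness and locates the top degree. Section 4 constructs $L$, and Section 5 identifies the twist. Section 6 completes the proof and gives an application to spectral triples.

\section{Quantum groups and equivariant modules}

\subsection{The symmetry Hopf algebra}
We include in $U$ the Cartan elements $K_\mu=K_\mu^*$ for all real weights $\mu$. The Hopf algebra $U$ is pointed, and these are its group-like elements. Seen as characters of $A$ they will be called \emph{positive characters}. If $s$ is one of them, $s\az$ and $\za s$ are diagonalizable automorphisms of $A$, with positive eigenvalues, that preserve $\varphi$.

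Let $k$ be the positive character with $S^2(u)=kuk^{-1}$, and put $\theta:=k\az$. The trace of $k$ in a representation $V$ is $\dim_qV$. We identify right $A$-comodules with locally finite $U$-modules of type $1$. The conjugate comodule $\bar Y$ has $u\bar y=\overline{S(u)^*y}$.

The spaces $A_n$ are $*$-invariant sums of Peter--Weyl blocks. They have the classical dimensions, so $\dim A_n$ grows like $n^N$.

\begin{prop}\label{CM}
$A$ is a noetherian domain of finite global dimension. If $M\neq0$ is a finitely generated left $A$-module, the smallest $i$ with $\Ext^i_A(M,A)\neq0$ is $N-\GK M$, and $\GK\Ext^i_A(M,A)\leq N-i$ for all $i$.
\end{prop}
\begin{proof}
The last two statements follow once $A$ is Auslander-regular and Cohen--Macaulay. Goodearl and Zhang prove this for transcendental $q$, and we remove that restriction. For every $q$ that is not a root of unity, they show the following \cite[Theorems 1.9 and 2.6, Proposition 2.1, Lemma 2.2]{GZ07}: $A$ is a noetherian domain of finite global dimension, it has a rigid dualizing complex which is Auslander and Cohen--Macaulay, and the numbers $n_i=\dim\Ext^i_A(\C,A)$ are finite. Because of the involution, $n_i$ is the same for left and right modules.

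For a finite-dimensional module $V$, the module $\Hom_\C(V,A)$ is free, so $\dim\Ext^i_A(V,A)=n_i\dim V$. In the biduality spectral sequence $\Ext^p_A(\Ext^i_A(\C,A),A)\Rightarrow\C$, the $(p,i)$ term therefore has dimension $n_pn_i$. The non-zero term with largest $p$ and smallest $i$ survives. Hence only one $n_i$ is non-zero, say $n_m$, and $n_m=1$.

Thus $A$ is Artin--Schelter Gorenstein. By \cite[Theorem 0.2]{BZ08}, its rigid dualizing complex, which is unique, is $A[m]$ twisted by an automorphism. So $A$ itself is Auslander-regular and Cohen--Macaulay, and $m=\GK A=N$.
\end{proof}

The next lemma uses the classical Artin--Rees argument for normal elements.

\begin{lemma}\label{AR}
Let $M$ be a finitely generated right $A$-module with $\Ext^i_A(M,\C)\neq0$ for some $i$. Then $M$ has a quotient $\C_t$ with $t$ a positive character.
\end{lemma}
\begin{proof}
Let $\mathcal T$ be the class of unions of finite-dimensional modules whose composition factors are all given by positive characters. It suffices to show that $\mathcal T$ is closed under essential extensions. Indeed, the minimal injective resolution of $\C$ then lies in $\mathcal T$, so $M$ has a non-zero finite-dimensional quotient in $\mathcal T$.

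Generate $A$ by the coefficients of the fundamental representations in weight bases. The \emph{degree} of such a generator is the value, on the difference of its two weights, of a fixed generic linear form that is positive on positive roots. Generators of degree zero then have two equal weights.

For a generator $x$, the identity $R\Delta=\Delta^{\mathrm{op}}R$ and the triangular form of $R$ give $xa\equiv\tau(a)x$ modulo the ideal generated by the generators of larger degree. Here $\tau$ is a two-sided translation by positive characters (cf.~\cite[\S I.8]{BG02}). If $x$ has degree zero, $\tau$ fixes the generators of degree zero. Using $R_{21}^{-1}$ gives a similar relation modulo generators of smaller degree.

List the generators of non-zero degree as $x_1,\dots,x_m$: first the positive degrees in decreasing order, then the negative degrees in increasing order. Let $J_i=(x_1,\dots,x_i)$. Then $x_{i+1}a\equiv\tau_{i+1}(a)x_{i+1}$ modulo $J_i$, the $\tau$'s preserve each $J_i$, the positive characters vanish on $J_m$, and $A/J_m$ is commutative.

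We prove by descending induction on $i$ that a finitely generated $A/J_i$-module $E$, with an essential submodule $E'\in\mathcal T$, lies in $\mathcal T$. Note that $E'$ is finite-dimensional. For $i=m$ the claim is the Artin--Rees lemma.

For $i<m$, put $x=x_{i+1}$ and $E^{(n)}=\{y\in E\mid yx^n=0\}$. Both $E^{(n)}$ and $Ex^n$ are submodules. For large $n$ they intersect trivially and $E'\subset E^{(n)}$, so $Ex^n=0$. By induction $E^{(1)}\in\mathcal T$. Multiplication by $x^p$ embeds $E^{(p+1)}/E^{(p)}$ in a twist of $E^{(1)}$ by a power of $\tau_{i+1}$, and this twist is again in $\mathcal T$. Hence $E\in\mathcal T$.
\end{proof}

\subsection{Equivariant projective modules}
An \emph{equivariant} left module, right module or bimodule over $B$ is a comodule on which the action maps are comodule maps. The following lemma is known \cite{MS99,Chi18}. We include the proof because we shall apply it to a second Hopf algebra.

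\begin{lemma}\label{ss}
Let $B$ be a right coideal $*$-subalgebra of the Hopf $*$-algebra of any compact quantum group. The category of equivariant left $B$-modules is semisimple. Each simple object is a summand of $B\otimes V$ for a finite-dimensional comodule $V$, so all objects are projective over $B$. The same holds for right modules, with $V\otimes B$.
\end{lemma}
\begin{proof}
Take $V$ unitary and give $B\otimes V$ the inner product $\varphi(a^*b)\langle v,w\rangle$. This is a unitary comodule with finite-dimensional isotypic components, and $B$ acts by a $*$-representation. Hence each subobject is complemented by its orthogonal. Every object is a quotient of a direct sum of such modules. Conjugation exchanges left and right modules.
\end{proof}

From now on $B$ is a quantum homogeneous space of $G_q$, $B^+=B\cap\ker\epsilon$ and $B_n=B\cap A_n$. The \emph{rank} of an equivariant left module is $\rk Y:=\dim Y/B^+Y$.

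\begin{lemma}\label{rank}
\begin{itemize}
\item[(a)] $A\otimes_BY$ is a free $A$-module of rank $\rk Y$. The rank is additive, and positive on non-zero objects.
\item[(b)] A simple object $Y$ occurs in $A$ with multiplicity $\rk Y$.
\item[(c)] On either side, $A$ is projective over $B$ and has $B$ as a summand. The algebra $B$ is a finitely generated noetherian domain.
\end{itemize}
\end{lemma}
\begin{proof}
(a) $A\otimes_BY$ is a Hopf module, hence free. It contains $Y$, because $Y$ is projective.

(b) Morphisms $j:Y\to A$ correspond to functionals $\epsilon\circ j$ on $Y/B^+Y$.

(c) The first claim follows from Lemma \ref{ss}. It gives $IA\cap B=I$ for each right ideal $I$ of $B$, and similarly on the left, so $B$ is noetherian. Choose $m$ such that $B_m\cap B^+$ generates $B^+$ as a right ideal, and let $B'$ be the algebra generated by $B_m$. Then $B'$ is a quantum homogeneous space, over which $B$ has rank one. Hence $B=B'$.
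\end{proof}

\subsection{The modular automorphism}
We recall the properties of $\kappa$ (cf.~\cite{Boc95}). In general it is not the restriction of the modular automorphism of $A$.

\begin{lemma}\label{kappa}
The map $\kappa$ is a well defined automorphism of $B$, diagonalizable with positive eigenvalues, and $\kappa(b^*)=\kappa^{-1}(b)^*$. It commutes with every automorphism of $B$ that preserves $\varphi$. The automorphism $\theta^{-1}\kappa$ commutes with $U$.
\end{lemma}
\begin{proof}
The form $\varphi(ab)$ pairs each isotypic component non-degenerately with its adjoint, in both orders. This defines $\kappa$ on each component, where it is positive because $\varphi(a^*\kappa(a))=\varphi(aa^*)$. Multiplicativity, the formula for $\kappa(b^*)$ and the commutation property follow from uniqueness. Finally, invariance gives $\varphi((ua)b)=\varphi(a(S(u)b))$. Applying this twice yields $\kappa(ua)=S^2(u)\kappa(a)$.
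\end{proof}

\section{The homological dimension}

\subsection{Smoothness}
\begin{prop}\label{smooth}
The bimodule $B$ has an equivariant resolution $P_\bullet\to B$ with $P_i=B\otimes V_i\otimes B$ and $\dim V_i<\infty$. Its projective dimension is finite.
\end{prop}
\begin{proof}
The functor $Y\mapsto Y/B^+Y$ is exact and faithful on equivariant bimodules. It sends $B\otimes V\otimes B$ to the noetherian right module $V\otimes B$. So equivariant sub-bimodules of $B\otimes V\otimes B$ are finitely generated, and the resolution can be built step by step.

For a right $A$-module $W$, make $B\otimes W$ a $B$-bimodule by
$$
a(c\otimes w)b=acb_{(1)}\otimes wb_{(2)} .
$$
This functor is exact and sends $\C$ to $B$. Since $\C$ has a finite projective resolution over $A$, it is enough to prove that $B\otimes A$ is a projective bimodule.

Now $B\otimes B^{\mathrm{op}}$ is a right coideal $*$-subalgebra of $A\otimes A^{\mathrm{op}}$, which is the Hopf $*$-algebra of a compact quantum group. Define a coaction of the latter on $B\otimes A$ by
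$$
c\otimes w\mapsto(c_{(1)}\otimes w_{(2)})\otimes\big(c_{(2)}S(w_{(1)})\otimes w_{(3)}\big).
$$
After cancelling $b_{(2)}S(b_{(3)})$, one finds that it sends $a(c\otimes w)b$ to
$$
a_{(1)}(c_{(1)}\otimes w_{(2)})b_{(1)}\otimes\big(a_{(2)}c_{(2)}S(w_{(1)})\otimes w_{(3)}b_{(2)}\big).
$$
Thus $B\otimes A$ is an equivariant left $B\otimes B^{\mathrm{op}}$-module, and it is projective by Lemma \ref{ss}.
\end{proof}

In particular $B$ has finite global dimension.

\subsection{The growth of induced modules}
For a comodule $Y$, let $Y_n$ be the sum of its isotypic components whose types occur in $A_n$. Let $c_n$ be the dimension of the image of $A_n$ in $A/B^+A$. If $M_0$ is a subspace of a right $B$-module $M$, write $M_0Y_n$ for the image of $M_0\otimes Y_n$ in $M\otimes_BY$.

\begin{lemma}
For every finite-dimensional $M_0$ one has
\begin{equation}\label{growth}
c_n\dim B_n\leq\dim A_{2n},\qquad
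\dim M_0\,\dim A_n\leq\dim B_{2n}\,\dim(M_0A_n).
\end{equation}
\end{lemma}
\begin{proof}
Sums over $Y$ will run over the simple equivariant left modules with $Y_n\neq0$. Such a $Y$ is generated by $Y_n$. By Lemma \ref{rank}(b),
$$
c_n=\sum\nolimits_Y(\rk Y)^2,\qquad \dim(M_0A_n)=\sum\nolimits_Y\rk Y\,\dim(M_0Y_n).
$$
Let $Q(A)$ be the quotient division ring of $A$. The space $Q(A)\otimes_BY$ contains $Y$, has dimension $\rk Y$ and is spanned by $Y_n$. So $Y_n$ contains $\rk Y$ elements independent over $B$, and $\dim Y_{2n}\geq\rk Y\dim B_n$. Multiplying by $\rk Y$ and summing gives the first inequality.

Next, $Y$ is a summand of $B\otimes V$ for some irreducible $V$ occurring in $A_n$, and then $Y_n\subset B_{2n}\otimes V$. The subspace $Q(A)\otimes_BY$ of $Q(A)\otimes V$ projects injectively onto a suitable set of $\rk Y$ coordinates. Therefore
\begin{equation}\label{Yn}
\dim Y_n\leq\rk Y\,\dim B_{2n}.
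\end{equation}
For irreducible $V$ occurring in $A_n$, the multiplicity of $Y$ in $B\otimes V$ is the multiplicity $m(V,Y)$ of $V$ in $Y$. Looking at the subspace $M_0\otimes V$ of $M\otimes_B(B\otimes V)$, we get
$$
\dim M_0\,\dim V\leq\sum\nolimits_Ym(V,Y)\dim(M_0Y_n).
$$
Multiply by $\dim V$ and sum over $V$. The left side becomes $\dim M_0\dim A_n$ and the right side $\sum_Y\dim Y_n\dim(M_0Y_n)$. Now apply \eqref{Yn}.
\end{proof}

\begin{prop}\label{Gor}
The dimension $d$ is an integer. The right $B$-module $F^i:=\Ext^i_B(\C,B)$ vanishes for $i\neq d$, and $F^d$ is non-zero and finite-dimensional.
\end{prop}
\begin{proof}
Put $\gamma=\limsup\log c_n/\log n$. This is the Gelfand--Kirillov dimension of $A/B^+A$ and, by conjugation, of $A/AB^+$. It is an integer by Proposition \ref{CM}. The inequalities \eqref{growth} with $M=\C$ show that $d=N-\gamma$.

Combining the two inequalities for general $M$ gives
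$$
\dim(M_0A_n)\geq\frac{\dim A_n}{\dim A_{4n}}\,c_{2n}\dim M_0\geq\delta\,c_n\dim M_0
$$
with a constant $\delta>0$. So $\GK(M\otimes_BA)\geq\gamma$ whenever $M\neq0$ is finitely generated.

Suppose moreover that $M$ is infinite-dimensional. Let $M_0$ generate $M$ and let $B_m$ generate $B$. Then $M_0(B_m)^n$ has dimension at least $n$, and applying the inequality to this subspace gives $\dim(M_0A_{(m+1)n})\geq\delta nc_n$. In this case $\GK(M\otimes_BA)\geq\gamma+1$.

Each $F^i$ is finitely generated, and by flatness $F^i\otimes_BA\simeq\Ext^i_A(A/AB^+,A)$. By Proposition \ref{CM}, this module vanishes for $i<d$, is non-zero for $i=d$, and has Gelfand--Kirillov dimension at most $N-i=\gamma+d-i$. The two lower bounds finish the proof.
\end{proof}

\subsection{The inverse dualizing bimodule}
For $P=B\otimes V\otimes B$, let $P^\vee$ be the space of bimodule maps $f:P\to B\otimes B$, written $f(p)=f'(p)\otimes f''(p)$. Following \cite{Kra12}, we set
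\begin{align*}
(afb)(p)&=f'(p)b\otimes af''(p),\\
(uf)(p)&=S^2(u_{(3)})f'(S(u_{(2)})p)\otimes u_{(1)}f''(S(u_{(2)})p).
\end{align*}
The antipode axioms show that $uf$ is again a bimodule map, and that
\begin{equation}\label{tw}
u(afb)=(u_{(1)}a)(u_{(2)}f)(S^2(u_{(3)})b).
\end{equation}
The bimodule $P^\vee$ is generated by a copy of $V^*$, so it is a comodule. By \eqref{tw}, $(P^\vee)_\theta$ is an equivariant bimodule. These structures pass to
$$
\Omega^i:=H^i(P^\vee_\bullet)=H^i(B,B\otimes B).
$$
They do not depend on the resolution, since the $P_i$ are projective among equivariant bimodules.

\begin{prop}\label{line}
One has $\Omega^i=0$ for $i\neq d$. For $\Omega:=\Omega^d$, there is a positive character $t$ with $\Omega/B^+\Omega\simeq\C_t$ as right $B$-modules.
\end{prop}
\begin{proof}
By Lemma \ref{ss}, the complex $P^\vee_\bullet$ splits both as a complex of left modules and as a complex of right modules. Let $M$ be a finite-dimensional right $B$-module. The maps $f\mapsto(\mathrm{id}\otimes\epsilon)f$ and $f\otimes\xi\mapsto\big(m\otimes p\mapsto\xi(mf'(p))f''(p)\big)$ then induce isomorphisms
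$$
\Omega^i/B^+\Omega^i\simeq F^i,\qquad\Omega^i\otimes_BM^*\simeq\Ext^i_B(M,B).
$$
The first shows that $\Omega^i=0$ for $i\neq d$. The second then shows that $M\mapsto\Ext^d_B(M,B)$ is exact. This functor kills no $M\neq0$, since $B$ is noetherian of finite global dimension. By biduality it sends $F^d$ to $\C$. Hence $F^d$ is simple.

Dualizing a finite projective resolution of $\C$ gives $\operatorname{Tor}^B_d(F^d,\C)\simeq\Hom_B(\C,\C)\neq0$. The dual of this space is $\Ext^d_B(F^d,\C)=\Ext^d_A(F^d\otimes_BA,\C)$. By Lemma \ref{AR} there is a non-zero map $F^d\otimes_BA\to\C_t$ with $t$ positive. So $F^d\simeq\C_t$.
\end{proof}

\section{The orientation bimodule}

We first record how the involution acts on $\Omega$. The conjugate of a bimodule has $a\bar pb=\overline{b^*pa^*}$, and $\bar P_\bullet$ is another equivariant resolution of $B$ of the same form. Put $f^\dag(\bar p)=f''(p)^*\otimes f'(p)^*$. This induces an antilinear bijection of $\Omega$, and substitution in the definitions gives
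\begin{equation}\label{dag}
(ayb)^\dag=b^*y^\dag a^*,\qquad(uy)^\dag=S^{-2}(S(u)^*)\,y^\dag .
\end{equation}

\begin{prop}\label{L}
There are a right coideal $L\subset A$ and a positive character $r$ with the following properties.
\begin{itemize}
\item[(a)] $L$ is a $B$-sub-bimodule of rank one, $L^*=L$ and $L\cdot L=B$.
\item[(b)] The automorphism $\nu(a):=\theta^{-1}(a)\za r$ of $A$ preserves $B$ and $L$.
\item[(c)] There is a $U$-linear bimodule isomorphism $j:\Omega\to L_\nu$.
\end{itemize}
\end{prop}
\begin{proof}
Let $\lambda:\Omega\to\C_t$ be the quotient map. Define $j:\Omega\to A$ by $\langle u,j(y)\rangle=\lambda(uy)$. This is a non-zero morphism of equivariant left modules. It is injective because $\Omega$ has rank one. Put $L=j(\Omega)$ and $r=tk$. By \eqref{tw},
\begin{equation}\label{j}
j(y\,\theta(b))=j(y)\,(b\za r).
\end{equation}

Let $\Omega'=\Omega_\theta$, an equivariant bimodule. The left module $\Omega'\otimes_B\Omega'$ has rank
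$$
\dim\C_r\otimes_B\Omega'=\dim\C_r\otimes_A(A\otimes_B\Omega')=1,
$$
so it is simple.

We claim that it contains a non-zero invariant vector. By \eqref{dag}, the map $\bar y\mapsto ky^\dag$ is an isomorphism of equivariant right modules $\bar\Omega\to\Omega'$. Hence $\Omega'\otimes_B\Omega'\simeq\bar\Omega\otimes_B\Omega$ as comodules. The latter maps to $A$ by $\bar y\otimes y'\mapsto j(y)^*j(y')$, and $\varphi$ is non-zero on the image. The claim follows from the complete reducibility of comodules.

By \eqref{j}, the formula $y\otimes y'\mapsto j(y)(j(y')\za r)$ defines a morphism of equivariant left modules $\Omega'\otimes_B\Omega'\to A$. It is non-zero because $A$ is a domain. Its image is simple and contains $1$, so
$$
L\cdot(L\za r)=B.
$$
This image is stable under right multiplication by $B\za r^2$. Therefore $B\za r^2\subset B$. On each $A_n$, every real power of $\za r$ is a polynomial in $\za r^2$. Hence $B\za r^z=B$ for all real $z$.

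It follows that the $L\za r^z$ form a continuous family of equivariant left submodules of $A$ of rank one. By Lemma \ref{rank}(b), such submodules occur with multiplicity one, so only finitely many of them meet a given $A_n$ non-trivially. The family is therefore constant. We conclude that $L\za r=L$, $LB\subset L$ and $L\cdot L=B$. Equation \eqref{j} now gives (b) and (c).

Finally, $L^*L$ is a right coideal on which $\varphi\neq0$, so it contains $1$. Thus $L\subset L^*LL=L^*$, and $L=L^*$.
\end{proof}

As $L$ and $B$ are simple, either $L=B$ or $L\cap B=0$. The product $L\otimes_BL\to B$ is a surjection between modules of rank one, hence an isomorphism. In particular $\Omega$ is invertible, with inverse $L_{\nu^{-1}}$.

\begin{prop}\label{conn}
If $B$ is infinitesimally defined, then $L=B$.
\end{prop}
\begin{proof}
Suppose $L\neq B$, and let $\tilde B=B\oplus L$. The annihilators $\tilde B^\perp\subset B^\perp$ in $U$ are two-sided coideals, because $B$ and $\tilde B$ are subalgebras. By hypothesis $B=(JU)^\perp$, so $B=B^{\perp\perp}$ and $\tilde B^\perp\neq B^\perp$.

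A quotient of a pointed coalgebra is pointed, and its group-like elements are images of group-like elements. Also, a non-zero coideal of a pointed coalgebra contains a non-zero skew-primitive element \cite[\S\S5.3--5.4]{Mon93}. Apply this to $B^\perp/\tilde B^\perp\subset U/\tilde B^\perp$. We obtain positive characters $s,s'$ and a functional $\xi\neq0$ on $\tilde B$ such that
$$
\xi|_B=0,\qquad\xi(ab)=s(a)\xi(b)+\xi(a)s'(b).
$$
Since $L\cdot L=B$, we have $s\otimes\xi=-\xi\otimes s'$ on $L\otimes L$, and none of the three functionals vanishes on $L$. Hence $s'=-s$ on $L$. As $L$ is a right coideal, this means $l\za s'=-l\za s$ for all $l\in L$. That is impossible, because $\za s's^{-1}$ has positive eigenvalues.
\end{proof}

\section{The twist is the modular automorphism}

Let $Q\subset Q(A)$ be the quotient division ring of $B$. Automorphisms of $B$ extend to $Q$. We call $x\in Q^\times$ \emph{toral} if, for some positive character $s$,
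$$
xbx^{-1}=s\az b\qquad\text{for all }b\in B.
$$
We first compute how $\kappa$ and $\nu$ act on toral elements. Part (b) below is close in spirit to the homological identities of \cite{RRZ14}.

\begin{lemma}\label{inner}
Let $x$ be toral, with positive character $s$. Then
\begin{itemize}
\item[(a)] $\kappa(x)=x$;
\item[(b)] $s\az l=x\,l\,\nu(x)^{-1}$ for all $l\in L$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\tau$ for conjugation by $x$. On $B$ it preserves $\varphi$, so it commutes with $\kappa$.

(a) The set $I=\{a\in B\mid xa\in B\}$ is a non-zero two-sided ideal. For $a,a'\in I$ we have $a'x=\tau^{-1}(xa')\in B$, and
$$
\varphi\big(a'\kappa(xa)\big)=\varphi(xaa')=\varphi\big(\tau(a)\,xa'\big)
=\varphi\big(xa'\,\kappa\tau(a)\big)=\varphi\big(\tau(a'x\,\kappa(a))\big)=\varphi\big(a'x\,\kappa(a)\big).
$$
Choose $a\neq0$ in $I\cap\kappa^{-1}(I)$. Then $z=(\kappa(x)-x)\kappa(a)$ lies in $B$, and $\varphi(a'z)=0$ for all $a'\in I$. Take $a'=z^*b^*b$ with $0\neq b\in I$. Faithfulness of $\varphi$ gives $bz=0$. Hence $z=0$ and $\kappa(x)=x$.

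(b) The complex $Q\otimes_BP_\bullet\otimes_BQ$ is a projective bimodule resolution of $Q$. It carries two chain maps that lift $\tau$ and are $\tau$-semilinear on both sides. One is $\tau\otimes s\otimes\tau$, and the other is $p\mapsto xpx^{-1}$. By the comparison theorem they are homotopic. So they induce the same map on $H^d(Q,Q\otimes Q)=Q\otimes_B\Omega\otimes_BQ$.

The first induces the action of $s$ on $\Omega$. The second sends a cochain $f$ to
$$
p\mapsto(\tau\otimes\tau)f(x^{-1}px)=f'(p)x^{-1}\otimes xf''(p)=(xfx^{-1})(p).
$$
Thus $sy=xyx^{-1}$ in $Q\otimes_B\Omega\otimes_BQ$, for every $y\in\Omega$. Now apply the map $a\otimes y\otimes b\mapsto a\,j(y)\,\nu(b)$ into $Q(A)$.
\end{proof}

The next lemma says that there are enough toral elements to detect every positive equivariant automorphism.

\begin{lemma}\label{enough}
Let $\sigma$ be an automorphism of $B$ that commutes with $U$, is diagonalizable with positive eigenvalues, and satisfies $\sigma(b^*)=\sigma^{-1}(b)^*$. For every eigenvalue $c$ of $\sigma$ there is a toral element $x$ with $\sigma(x)=c^{-2}x$.
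\end{lemma}
\begin{proof}
By a \emph{pair} $(M,e)$ we mean a bimodule $M$ with a linear bijection $e$ such that $e(amb)=\sigma(a)e(m)\sigma(b)$. Its conjugate is the pair $(\bar M,\bar e^{-1})$. For a positive character $s$, write $B_s$ for $B$ with the right action twisted by $s\az$. The pair $(B_s,\sigma)$ is isomorphic to its conjugate, through $\bar b\mapsto s\az b^*$.

\smallskip\noindent\emph{Step 1: a triangular bimodule.}
The $c$-eigenspace of $\sigma$ is a non-zero comodule. So there is a finite-dimensional comodule $V$ such that $c$ is an eigenvalue of $e:=\sigma\otimes\mathrm{id}$ on $(B\otimes V)\inv$. Using the braiding, make $Y=B\otimes V$ an equivariant bimodule:
$$
a(a'\otimes v)b=aa'\,(R^{(2)}\az b)\otimes R^{(1)}v .
$$
This is the construction known as $\alpha$-induction \cite{BE98}. Since $\sigma$ commutes with $U$, $(Y,e)$ is a pair. The triangular form of $R$ gives it a finite filtration whose quotients are pairs $(B_s,\sigma)$. Its conjugate has such a filtration too.

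\smallskip\noindent\emph{Step 2: the action on invariant vectors.}
Let $\mathcal H=(B\otimes B)\inv$. An element $z=\sum a_i\otimes b_i$ of $\mathcal H$ acts on the invariant vectors of any equivariant bimodule by $y\mapsto\sum a_iyb_i$. In particular $\mathcal H$ is a subalgebra of $B\otimes B^{\mathrm{op}}$.

The map $\epsilon\otimes\mathrm{id}:Y\inv\to V$ is injective. It turns the action of $z$ into the operator $\sum\epsilon(a_i)\langle R^{(2)},b_i\rangle R^{(1)}$ on $V$. These operators are triangular. Hence the composition factors of the $\mathcal H$-module $Y\inv$ are characters of the form
$$
\chi_s(z)=\sum\epsilon(a_i)\,s(b_i),\qquad s\text{ positive}.
$$
Put $(a\otimes b)^\#=b^*\otimes a^*$. This antilinear involution preserves $\mathcal H$. Invariance of $z$ under $s$ gives $\sum\epsilon(a_i)s(b_i)=\sum s^{-1}(a_i)\epsilon(b_i)$. Since $s(a^*)=\overline{s^{-1}(a)}$, we obtain
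\begin{equation}\label{real}
\chi_s(z^\#)=\overline{\chi_s(z)} .
\end{equation}

Take a composition series $(W_m)$ of $Y\inv$ over the algebra generated by $\mathcal H$ and $e$. Each factor contains an $\mathcal H$-eigenvector $y$, with a character $\chi=\chi_s$. For real $\zeta$, the vector $e^\zeta y$ is an eigenvector with character $\chi\circ(\sigma\otimes\sigma)^{-\zeta}$. Only finitely many characters occur, so by continuity $\chi$ is invariant under $\sigma\otimes\sigma$. Thus $e$ preserves the $\chi$-eigenspace, and the factor is one-dimensional.

Choose a factor $W_m/W_{m-1}$ on which $e$ acts by $c$, and let $\chi$ be its character.

\smallskip\noindent\emph{Step 3: a self-conjugate subquotient.}
Taking invariants is exact, so $(BW_mB)\inv=\mathcal HW_m=W_m$, and likewise for $m-1$. The bimodule $Z=BW_mB/BW_{m-1}B$ is therefore generated by a non-zero invariant vector $y$, with $ey=cy$ and $zy=\chi(z)y$ for $z\in\mathcal H$.

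Let $I_\chi$ be the sum of all equivariant sub-bimodules $I\subset B\otimes B$ with $\chi(I\inv)=0$, and put $T=(B\otimes B)/I_\chi$. We have $\chi(I_\chi\inv)=0$, so $T\neq0$. The sub-bimodule $I_\chi$ is stable under $\sigma\otimes\sigma$, which induces a map $e_0$ on $T$. By \eqref{real} it is also stable under $\#$.

The kernel of the map $B\otimes B\to Z$, $a\otimes b\mapsto ayb$, lies in $I_\chi$. So $(T,ce_0)$ is a quotient of $(Z,e)$, hence a subquotient of $(Y,e)$. The map $\#$ identifies its conjugate with $(T,c^{-1}e_0)$, which is therefore a subquotient of the conjugate of $(Y,e)$.

\smallskip\noindent\emph{Step 4: comparison of composition factors.}
Apply the exact functor $Q\otimes_B-$. We obtain pairs consisting of a $Q$-$B$-bimodule, of finite dimension over $Q$, and a $\sigma$-semilinear bijection. They form an abelian category in which every object has finite length, and the pairs $(Q_s,\sigma)$ are simple. Moreover $Q\otimes_BT\neq0$, because $T$ is a non-zero projective left module.

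By Steps 1 and 3, all composition factors of both $(Q\otimes_BT,ce_0)$ and $(Q\otimes_BT,c^{-1}e_0)$ have the form $(Q_s,\sigma)$. If $(Q_s,\sigma)$ is a factor of the first, then $(Q_s,c^{-2}\sigma)$ is a factor of the second. So there is an isomorphism $(Q_s,c^{-2}\sigma)\to(Q_{s'},\sigma)$ for some positive $s'$. It is right multiplication by some $x\in Q^\times$, and
$$
(s\az b)\,x=x\,(s'\az b),\qquad\sigma(x)=c^{-2}x .
$$
This $x$ is toral, with character $ss'^{-1}$.
\end{proof}

We can now prove the central result.

\begin{thm}\label{mod}
On $B$ one has $\nu=\kappa^{-1}$. In particular, $\kappa(b)=k\az b\za r^{-1}$.
\end{thm}
\begin{proof}
Put $\sigma=\nu\kappa$. Since $\nu$ preserves $\varphi$, it commutes with $\kappa$. Both are diagonalizable with positive eigenvalues, and both are inverted by conjugation with $*$. Moreover $\sigma$ is the composition of $\za r$ with $\theta^{-1}\kappa$, so it commutes with $U$. Thus Lemma \ref{enough} applies.

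Let $c$ be an eigenvalue of $\sigma$, and let $x$ be toral with $\sigma(x)=c^{-2}x$. By Lemma \ref{inner}(a), $\nu(x)=c^{-2}x$. By Lemma \ref{inner}(b), $s\az l=c^2\,xlx^{-1}$ for $l\in L$. Write $1=\sum l_il_i'$ with $l_i,l_i'\in L$. Then
$$
1=s\az1=\sum(s\az l_i)(s\az l'_i)=c^4 .
$$
As $c>0$, we get $c=1$. Hence $\sigma=\mathrm{id}$.
\end{proof}

\section{Poincar\'e duality and the dimension drop}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The first sentence follows from Lemma \ref{rank} and Proposition \ref{smooth}. The projective dimension of the bimodule $B$ is then the largest $i$ with $\Omega^i\neq0$, which is $d$. It bounds the global dimension from above, and $F^d\neq0$ gives equality.

(ii) The cohomology is computed by Propositions \ref{line} and \ref{L} and Theorem \ref{mod}. Van den Bergh's theorem \cite{VdB98} states that if $B$ is smooth as in (i), and $H^\bullet(B,B\otimes B)$ is an invertible bimodule $\Omega$ concentrated in degree $d$, then $H^i(B,M)\simeq H_{d-i}(B,\Omega\otimes_BM)$. This is \eqref{PD}.

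(iii) By Proposition \ref{conn}, $\Omega\simeq B_{\kappa^{-1}}\simeq{}_\kappa B$. Taking $M=B$ in \eqref{PD} gives $H\!H^\kappa_d(B)\simeq H^0(B,B)$, which contains $1$. Homology vanishes above degree $d$ by (i).

(iv) Only $n=d$ needs proof. Taking $M=L_\kappa$ in \eqref{PD} gives
$$
H\!H_d(B)\simeq\{l\in L\mid bl=l\,\kappa(b)\ \text{for all}\ b\in B\}.
$$
Let $l$ belong to this space.

A domain $B\neq\C$ is infinite-dimensional, so it contains irreducible comodules $V$ of arbitrarily large highest weight. We may take $V$ inside an eigenspace of $\theta^{-1}\kappa$, with eigenvalue $m$. Replacing $V$ by its image under $*$ inverts $m$, so we may assume $m\geq1$.

Put $\|a\|_2^2=\varphi(a^*a)$. Let $(b_i)$ be an orthogonal basis of weight vectors in $V$, all of the same norm $\eta$. The element $\sum b_ib_i^*$ is invariant, hence a positive scalar, and we choose $\eta$ so that it is $1$. Then
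$$
1=\sum\varphi(b_ib_i^*)=\sum\varphi(b_i^*\kappa(b_i))=m\,\eta^2\dim_qV,
\qquad\text{so}\qquad\sum\|b_i\|_2^2\leq\frac{\dim V}{\dim_qV}\;.
$$
Since $l^*b_il\in B$, the defining property of $\kappa$ yields
$$
\varphi(l^*l)=\sum\varphi(l^*b_ib_i^*l)=\sum\varphi\big(l^*b_il\,\kappa(b_i^*)\big)=\sum\varphi(b_i^*l^*b_il).
$$
Left and right multiplication by a fixed element of $A$ are bounded for $\|\cdot\|_2$. By the Cauchy--Schwarz inequality,
$$
\varphi(l^*l)\leq\sum\|lb_i\|_2\|b_il\|_2\leq C\,\frac{\dim V}{\dim_qV}\;,
$$
with $C$ depending only on $l$. As the highest weight grows, $\dim V$ grows polynomially and $\dim_qV$ exponentially. Hence $l=0$.
\end{proof}

We close with a consequence for spectral triples. It requires no equivariance.

\begin{cor}
Let $B\neq\C$, and let $(B,\mathfrak H,D)$ be a regular spectral triple of integer metric dimension $n\geq d$, with $D$ invertible. Let $\Gamma$ be its grading, or $\Gamma=1$ in the odd case. Then there is no Hochschild cycle $\sum a_0\otimes\dots\otimes a_n\in B^{\otimes(n+1)}$ with $\sum a_0[D,a_1]\cdots[D,a_n]=\Gamma$.
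\end{cor}
\begin{proof}
The functional $\mathrm{Tr}_\omega(\Gamma a_0[D,a_1]\cdots[D,a_n]\,|D|^{-n})$ is a Hochschild cocycle \cite[\S IV.2]{Con94}. On such a cycle it would take the value $\mathrm{Tr}_\omega(|D|^{-n})$, which is positive by the definition of metric dimension. But every $n$-cycle is a boundary, by Theorem \ref{main}(iv).
\end{proof}

\end{document}
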